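\documentclass{JHEP3}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\ensuremath{| #1 \rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle #1 |}}
\newcommand{\cH}{\mathcal{H}}
\title{Black Hole Entropy as Entanglement \\ in Approximate Field Theory Duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We show that the Bekenstein-Hawking entropy of an eternal black hole is entanglement in every dual that reproduces the two- and four-point functions of one light field, over a range of masses, to an accuracy polynomial in Newton's constant. We do not assume that the dual state is a thermofield double, that it is pure, or that the dual has the expected number of microstates, and we use no replicas. The inputs are the thermofield property of the Hartle-Hawking state, the relaxation of the exterior, and a crude bound on the number of low-lying states. First, we relate black holes of neighboring masses by emission and absorption. We then prove that an approximate version of this relation shifts the entanglement by the logarithm of the detailed balance ratio, with errors that add linearly. It follows that the entanglement that can be distilled from one copy of the state, and the entanglement needed to prepare it, both equal $A/4G$ at leading order. The required error per emitted quantum, $o(G)$, is optimal. The same method shows that type II entropy differences are differences of entanglement entropy in any sufficiently accurate pure dual. As examples, we discuss two and five dimensional anti-de~Sitter black holes.}

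\begin{document}
\maketitle

\section{Introduction}

Half a century after the work of Bekenstein and Hawking \cite{Bekenstein,Hawking}, the number $A/4G$ can be obtained in many ways. It is less clear which of its interpretations are forced on us. One of the oldest is that it measures quantum correlations across the horizon \cite{Bombelli,Srednicki}. The Hartle-Hawking (HH) state \cite{HH} is indeed entangled between the two exteriors of an eternal black hole \cite{Israel}. However, the entanglement of the fields depends on a cutoff, and does not by itself produce the coefficient $1/4G$.

String theory provides field theory duals in which states can be counted \cite{StromVafa}, and Maldacena identified the eternal anti-de~Sitter (AdS) black hole with a thermofield double (TFD) state of two such theories \cite{Maldacena}. Brustein, Einhorn and Yarom \cite{BEY} argued on this basis that all of the black hole entropy is entanglement. Their argument has two premises. One is that the duality is an isomorphism of Hilbert spaces which preserves the division into two wedges, so that the dual of the HH state is a TFD. The other is that the thermal entropy of the dual equals $A/4G$.

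Our aim is to reach the same conclusion without these premises. The idea is to compare black holes of neighboring masses. In the HH state, emitting a quantum on the right of the heavier black hole has the same effect as absorbing one on the left of the lighter black hole. This can be checked with two-point functions. Four-point functions can check that the emission and absorption rates, averaged over a long time, do not fluctuate. We shall show that any two states with these properties differ in their entanglement by the logarithm of the ratio of the rates. Hawking's ratio is $e^{\beta\omega}$, and the first law adds up the steps to $A/4G$. Detailed balance has long been used to infer ratios of densities of states. The new point is that it fixes the entanglement of an otherwise unknown state, and that it does so stably.

Much has been learned since \cite{BEY}. The Ryu-Takayanagi formula \cite{RT} was derived from the gravitational replica trick \cite{LM}, and was given a Hilbert space meaning under axioms for the path integral \cite{CDMW}. Wormhole contributions reproduce the number of microstates and the factorization of the two-sided Hilbert space \cite{BLMS,BILY}. These results use the path integral with several copies of the system. In quantum error correction an area term follows from bulk reconstruction \cite{Harlow}, also in approximate versions \cite{DMR,WittenEWR}, but its value is a property of the chosen code. The TFD has also been argued to be the approximate ground state of a simple coupling between the two sides, if the dual obeys eigenstate thermalization \cite{Cottrell}.

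Closest to our work is the algebraic approach, in which perturbative gravity defines a type II entropy up to a constant \cite{WittenCP,CPW}. Akers and Sorce \cite{AS} interpreted its differences as a relative counting of states within the bulk algebra; see also \cite{Longo,Tu} for the relation to the index of an inclusion. Agreement with the entropy of a microscopic theory was established for states built on a TFD \cite{CPW}, and a brick wall approximation was studied in \cite{Soni}. Sorce \cite{Sorce} has pointed out that a general argument for this agreement is missing. We give one that applies to an arbitrary approximate dual. For black holes it covers mixed states and mass differences of order $1/G$, and we find the accuracy at which it fails.

In section \ref{S:review} we review entanglement for a single copy of a state. In section \ref{S:spacetime} we state our assumptions about the bulk and derive the relations between neighboring black holes. Section \ref{S:duality} contains the main results and their proofs. Section \ref{S:AdS} treats two AdS black holes, and section \ref{S:discussion} is a discussion.

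\section{Review of single-copy entanglement}\label{S:review}

In this section we fix the notation and collect the facts from information theory that we need.

Consider first two spins. The singlet and the equal mixture of $\ket{\!\uparrow\downarrow}$ and $\ket{\!\downarrow\uparrow}$ give each observer the same density matrix, with entropy $\ln 2$. Yet only the singlet is entangled. In the same way, the TFD and its dephased version, the thermo-mixed double \cite{Verlinde}, are both thermal on each side. Since we shall not assume that the state is pure, we need measures that tell such states apart.

Let $\rho$ be a state on $\cH_R\otimes\cH_L$. We write it as the marginal of a vector in $\cH_R\otimes\cH_L\otimes\cH_U$, where $U$ is an unobserved system. All three spaces are finite dimensional. Errors are measured by the trace distance $\frac12\|\rho-\rho'\|_1$. The distance between a unit vector $\Psi$ and a normalized vector $Z/\|Z\|$ is at most $\|\Psi-Z\|$.

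Let $\Phi_k$ be a maximally entangled state of rank $k$. The distillable entanglement $E_D^{\gamma}(\rho)$ is the largest $\ln k$ such that local operations and classical communication turn one copy of $\rho$ into $\Phi_k$ with error at most $\gamma$. The entanglement cost $E_C^{\gamma}(\rho)$ is the smallest $\ln k$ for the reverse process. A state made from $\Phi_k$ has overlap at most $k/k'$ with $\Phi_{k'}$, so
\begin{equation}\label{E:DC}
 E_D^{\gamma}\le E_C^{\gamma}-\ln(1-2\gamma),\qquad \gamma<1/2 .
\end{equation}

We shall use the one-shot hashing bound \cite{HOW,Berta,DBWR} in the following form. If $\rho_{RU}\le\lambda\,1_R\otimes\sigma$ for some density matrix $\sigma$ on $\cH_U$, then
\begin{equation}\label{E:hashing}
 \Phi_k \text{ can be distilled from }\rho\text{ with error at most }(k\lambda)^{1/4}.
\end{equation}
This follows from the decoupling theorem of \cite{DBWR}, applied to a random measurement on $R$ with projectors of rank $k$. The measurement decouples $R$ from $U$ to within $(k\lambda)^{1/2}$ in trace norm, and Uhlmann's theorem gives the decoding on $L$. Conversely, a vector of Schmidt rank $k$ between $RU$ and $L$ can be prepared on the right, and its $L$ part teleported using $\Phi_k$.

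For any vector $Z$, let $z_1\ge z_2\ge\dots$ be its Schmidt coefficients between $RU$ and $L$. We define the norms $\|Z\|_\infty=z_1$ and $\|Z\|_1=\sum_i z_i$, and the Schmidt function $s_Z(x)=z_{\lceil x\rceil}$ for $x>0$. The inequalities of Mirsky and Ky Fan \cite{Bhatia} state that $\|s_Z-s_{Z'}\|_{L^2}\le\|Z-Z'\|$ and that $\int_0^x s_Z$ is subadditive in $Z$. For a unit vector the entropy of $L$ is $S[s]=-\int s^2\ln s^2\,dx$. Adding a factor $\Phi_K$ to the state replaces $s$ by
\begin{equation}\label{E:dilation}
 s^{K}(x)=K^{-1/2}s(x/K),\qquad S[s^K]=S[s]+\ln K .
\end{equation}
We use this definition for any real $K>0$.

Finally, we need two continuity bounds. The entropies of two states at distance $\gamma$, in dimension $D$, differ by at most $\gamma\ln D+\ln2$ \cite{Audenaert}. Also, if $s$ and $s'$ are normalized, take values in $[0,1]$ and are supported in $[0,D]$, then
\begin{equation}\label{E:continuity}
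 \big|S[s]-S[s']\big|\le\gamma\ln(eD/\gamma)\qquad\text{whenever}\quad 2\|s-s'\|_{L^2}\le\gamma\le1 .
\end{equation}
To see this, note that $\int|s^2-s'^2|\le\gamma$ and that $h(x)=-x\ln x$ obeys $|h(x)-h(y)|\le h(|x-y|)+|x-y|$ on $[0,1]$. Then apply Jensen's inequality.

\section{Emission and absorption in spacetimes}\label{S:spacetime}

\subsection{Non-degenerate horizons}

We start from a family of static, stable, asymptotically AdS black holes with compact horizons,
\begin{equation}
 ds^2=-f(r)dt^2+dr^2/f(r)+q(r)dx_\bot^2,\qquad \beta=4\pi/f'(r_s),
\end{equation}
labelled by a mass between $M_0$ and $M$. We let $G\to0$ with the geometries held fixed, in units in which $\beta$ is of order one. The masses are then of order $1/G$.

In gravitational perturbation theory the mass is dynamical, and is measured by the boundary Hamiltonians $H_R$ and $H_L$. Let $O_R$ and $O_L$ be the boundary values of a light, real, neutral field in its lowest transverse mode. Right and left operators commute. The HH states at different temperatures differ by Euclidean evolution, $\ket\beta=e^{-\beta H_R/2}\ket\Omega$, where $\ket\Omega$ becomes normalizable after projection on a bounded range of masses \cite{Marolf,CPW,PW}. The thermofield property of the HH state \cite{Israel,BEY,Sanders} reads
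\begin{equation}\label{E:TFD}
 H_R\ket\Omega=H_L\ket\Omega,\qquad O_R\ket\Omega=O_L\ket\Omega .
\end{equation}
This is our first assumption about the bulk. It does not require the bulk Hilbert space to factorize. It implies that a product of right operators acting on $\ket\Omega$ may be replaced by the corresponding left operators in the opposite order.

Let $I$ and $J$ be two mass windows of width $w\ll1$, with $J$ lying below $I$ by an amount $\omega$, where $1/2\le\beta\omega\le2$. The projectors $P_I$ and $P_J$ also select a fixed sector of all other conserved charges. We define the microcanonical HH states and the ratio of their norms by
\begin{equation}
 \ket I=P_I\ket\Omega/\sqrt{N_I},\qquad N_I=\bra\Omega P_I\ket\Omega,\qquad \kappa=N_I/N_J .
\end{equation}
The emission of one quantum on the right or on the left is described by
\begin{equation}\label{E:ac}
 a_t=\bar\nu^{-1/2}P_JO_R(t)P_I,\qquad c_t=\bar\nu^{-1/2}P_JO_L(-t)P_I,\qquad \bar\nu=\bra I O_RP_JO_R\ket I .
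\end{equation}
Reversing the order of the operators gives $a_t\ket\Omega=c_t^\dagger\ket\Omega$ and $a_t^\dagger\ket\Omega=c_t\ket\Omega$. The first of these is
\begin{equation}\label{E:mirrorbulk}
 a_t\ket I=\kappa^{-1/2}c_t^\dagger\ket J .
\end{equation}
Together they give $\bra\Omega a_ta_t^\dagger\ket\Omega=\bra\Omega a_tc_t\ket\Omega=\bra\Omega c_tc_t^\dagger\ket\Omega=\bra\Omega a_t^\dagger a_t\ket\Omega$, and therefore
\begin{equation}\label{E:means}
 \bra Ia_t^\dagger a_t\ket I=1,\qquad \bra Ja_ta_t^\dagger\ket J=\kappa .
\end{equation}

Thus $\kappa$ is the ratio of absorption to emission. As $G\to0$, the two rates become the components at frequencies $\pm\omega$ of the HH two-point function on a fixed background. Their ratio is the result of \cite{Hawking,HH},
\begin{equation}\label{E:hawking}
 \ln\kappa=\beta\omega+o(1).
\end{equation}

\subsection{Fluctuations of the rates}\label{S:rates}

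We wish to show that the rates become sharp when they are averaged over a time $t_0$. We write $\sum_i$ for the average $t_0^{-1}\int_0^{t_0}dt$, and define
\begin{equation}\label{E:rates}
 \Gamma_R=\sum_ia_i^\dagger a_i,\quad \Gamma_L=\sum_ic_i^\dagger c_i,\quad
 \Lambda_R=\kappa^{-1}\sum_ia_ia_i^\dagger,\quad \Lambda_L=\kappa^{-1}\sum_ic_ic_i^\dagger .
\end{equation}

Our second assumption about the bulk is that the exterior relaxes. To state it, let $d\mu(E)$ be the mass distribution in one of the two window states. Let $f_1,f_3$ be functions of $H_R$ supported in that window, and $f_2,f_4$ functions supported in the other. We assume that the correlators of $O=O_R$ have the form
\begin{align}
 \langle f_1Of_2O\rangle&=\int d\mu(E_1)dE_2\,f_1f_2\,\nu_{12},\label{E:two}\\
 \langle f_1Of_2Of_3Of_4O\rangle&=\int d\mu(E_1)dE_2dE_3dE_4\,f_1f_2f_3f_4\nonumber\\
 &\qquad\times\big[\nu_{12}\nu_{14}\,\delta(E_1-E_3)+\nu_{12}\nu_{23}\,\delta(E_2-E_4)+F\big],\label{E:four}
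\end{align}
where $f_k=f_k(E_k)$ and $\nu_{kl}=\nu(E_k,E_l)$. We require that $\nu$, $1/\nu$ and the first derivatives of $\nu$ stay bounded as $G\to0$, uniformly over the range of masses. We also require that $|F|\le F_*$, where $F_*$ grows at most as a power of $1/G$.

The two delta functions in (\ref{E:four}) are the uncrossed Wick contractions, and $F$ contains everything else. This is the standard form of thermalizing correlators \cite{FK,JKMS}. A further delta function at $E_1=E_3$ would signal a conserved quantity that has not been fixed. For a free field on a fixed background $F$ vanishes in this range of energies, since the crossed contraction requires $E_1+E_3=E_2+E_4$. We shall not need the values of $\nu$ and $F$.

In $\bra I\Gamma_R^2\ket I$, the two time averages multiply the integrand of (\ref{E:four}) by $\mathrm{sinc}^2[(E_1-E_3)t_0/2]$, whose integral over $E_3$ is at most $2\pi/t_0$. The first term gives $\bar\nu^{-2}\int d\mu(E)\big(\int_J\nu(E,E')dE'\big)^2$. This is $1+O(w^2)$, because the inner integral has mean $\bar\nu$ and varies by a fraction $O(w)$ across $I$. Since $\bar\nu$ is of order $w$, the second term is $O(1/wt_0)$ and the third is $O(F_*/t_0)$. Hence
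\begin{equation}\label{E:variance}
 \big\|(\Gamma_R-1)\ket I\big\|^2=O\Big(w^2+\frac1{wt_0}+\frac{F_*}{t_0}\Big).
\end{equation}
Exchanging the windows and using (\ref{E:means}) gives the same bound for $(\Lambda_R-1)\ket J$. By (\ref{E:TFD}) we have $\Gamma_L\ket I=\Gamma_R\ket I$ and $\Lambda_L\ket J=\Lambda_R\ket J$, so the bound holds for all four rates.

\subsection{Rotating and charged black holes}

If the emitted quantum carries angular momentum $m$ and charge $e$, the two windows lie in different sectors. The exponent in (\ref{E:hawking}) becomes $\beta(\omega-\Omega_Hm-\Phi_He)$, which by the first law \cite{BCH} is again the change in $A/4G$. With higher derivative terms in the action it is the change in the Wald entropy \cite{IW}. What follows therefore applies along any path of stationary black holes on which the analogues of (\ref{E:TFD}), (\ref{E:two}) and (\ref{E:four}) hold. We do not expect them to hold for superradiantly unstable or extremal black holes.

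\section{Entanglement in field theory duals}\label{S:duality}

\subsection{Ladders of states}\label{S:ladder}

We now leave the bulk and ask what the relations (\ref{E:mirrorbulk}) and (\ref{E:variance}) imply in a tensor product. Nothing in this subsection depends on gravity.

Let $\Psi$ and $\Psi'$ be unit vectors in $\cH_R\otimes\cH_L\otimes\cH_U$. Let $a_i$ act on $\cH_R$ and $c_i$ on $\cH_L$, where $\sum_i$ is a finite sum or an average, and define the rates by (\ref{E:rates}). We say that $\Psi$ is \emph{linked} to $\Psi'$, with ratio $\kappa>0$ and errors $\epsilon,\eta$, if
\begin{gather}
 \sum_i\big\|a_i\Psi-\kappa^{-1/2}c_i^\dagger\Psi'\big\|^2\le\epsilon^2,\label{E:link1}\\
 \|(\Gamma_X-1)\Psi\|\le\eta,\qquad\|(\Lambda_X-1)\Psi'\|\le\eta,\qquad X=R,L.\label{E:link2}
\end{gather}
A \emph{ladder} is a sequence $\Psi_0,\dots,\Psi_n$ in which each $\Psi_j$ is linked to $\Psi_{j-1}$. We set
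\begin{equation}
 K=\prod_{j=1}^n\kappa_j,\qquad \Delta=\sum_{j=1}^n(\epsilon_j+3\eta_j).
\end{equation}
Suppose that the operators of the lowest link have their ranges in a subspace of dimension at most $d$ on each side. Let $D$ bound the dimensions of $\cH_R$ and $\cH_L$, and let $\rho$ be the state of $RL$ in $\Psi_n$. We shall prove the following three statements for $\Delta\le1/2$.

\medskip\noindent\textbf{(I)} \emph{For every $0<\gamma<1$,}
\begin{equation}\label{E:I}
 E_D^{\Delta+\gamma}(\rho)\ge\ln\Big\lfloor\frac{\gamma^4K}{4d}\Big\rfloor,\qquad
 E_C^{\Delta+\gamma}(\rho)\le\ln\Big\lceil\frac{Kd}{\gamma^2}\Big\rceil .
\end{equation}

\noindent\textbf{(II)} \emph{The von Neumann entropies of each side, $X=R,L$, and of the joint state obey}
\begin{equation}\label{E:II}
 |S(\rho_X)-\ln K|\le\ln 8d+\Delta\ln D,\qquad S(\rho)\le\ln 2d^2+2\Delta\ln D .
\end{equation}

\noindent\textbf{(III)} \emph{If the states are pure, that is, if $\cH_U=\mathbb C$, then whatever the value of $d$,}
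\begin{equation}\label{E:III}
 \big\|s_{\Psi_n}-s_{\Psi_0}^K\big\|_{L^2}\le\Delta+\sqrt{2\Delta}.
\end{equation}
\emph{For integer $K$, this means that $\Psi_n$ equals $\Psi_0\otimes\Phi_K$ up to local isometries and this error.}

\medskip
The proof has three steps. We construct an operator that climbs one link, bound its effect on the entanglement, and then iterate. We repeatedly use the Cauchy-Schwarz inequality for operators $x_i$ and vectors $v_i$,
\begin{equation}\label{E:CS}
 \Big\|\sum_ix_i^\dagger v_i\Big\|^2\le\Big\|\sum_ix_i^\dagger x_i\Big\|\sum_i\|v_i\|^2 .
\end{equation}

The natural operator for the first step is $W_0=\kappa^{-1/2}\sum_ia_i^\dagger c_i^\dagger$. However, (\ref{E:link2}) controls the rates only in the given states, so $W_0$ may have a large norm. We therefore introduce $g(x)=\max(1,x)^{-1/2}$ and define
\begin{equation}
 \hat a_i=g(\Lambda_R)\,a_i\,g(\Gamma_R),\qquad \hat c_i=g(\Lambda_L)\,c_i\,g(\Gamma_L),\qquad
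 W=\kappa^{-1/2}\sum_i\hat a_i^\dagger\hat c_i^\dagger .
\end{equation}
Since $g\le1$ and $xg(x)^2\le1$, we have the operator inequalities
\begin{equation}\label{E:opbounds}
 \sum_i\hat a_i^\dagger\hat a_i\le1,\qquad\sum_i\hat a_i\hat a_i^\dagger\le\kappa,
\end{equation}
and the same for $\hat c_i$. By (\ref{E:CS}), $\|WY\|^2\le\kappa^{-1}\sum_i\|\hat c_i^\dagger Y\|^2\le\|Y\|^2$ for every vector $Y$, so $W$ is a contraction.

We claim that
\begin{equation}\label{E:climb}
 \|W\Psi'-\Psi\|\le\epsilon+3\eta .
\end{equation}
Write $W=g_\Gamma W_0\,g_\Lambda$, with $g_\Gamma=g(\Gamma_R)g(\Gamma_L)$ and $g_\Lambda=g(\Lambda_R)g(\Lambda_L)$. For $x,y\ge0$, the inequality between the geometric and arithmetic means gives
\[
 0\le1-g(x)g(y)\le\frac1{g(x)g(y)}-1\le\frac{|x-1|+|y-1|}2 .
\]
Right and left rates commute, so (\ref{E:link2}) implies $\|(1-g_\Gamma)\Psi\|\le\eta$ and $\|(g_\Lambda^{-1}-1)\Psi'\|\le\eta$. Let $v_i=a_i\Psi-\kappa^{-1/2}c_i^\dagger\Psi'$, so that $W_0\Psi'=\Gamma_R\Psi-\sum_ia_i^\dagger v_i$. Then
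\begin{equation}
 W\Psi'-\Psi=W(1-g_\Lambda^{-1})\Psi'+g_\Gamma(\Gamma_R-1)\Psi+(g_\Gamma-1)\Psi-g_\Gamma\sum_ia_i^\dagger v_i .
\end{equation}
Each of the first three terms has norm at most $\eta$. The last has norm at most $\epsilon$, by (\ref{E:link1}) and (\ref{E:CS}) with $x_i=a_ig(\Gamma_R)$. This proves (\ref{E:climb}).

For the second step, let $Y$ be any vector and let $\rho_{RU}(Y)$ be its unnormalized marginal. We claim that for every positive operator $\sigma$ on $\cH_U$,
\begin{equation}\label{E:min}
 \rho_{RU}(Y)\le1_R\otimes\sigma\quad\Longrightarrow\quad\rho_{RU}(WY)\le\kappa^{-1}\,1_R\otimes\sigma .
\end{equation}
Indeed, for $v\in\cH_R\otimes\cH_U$ the partial inner product $\langle v|WY\rangle$ is the vector $\kappa^{-1/2}\sum_i\hat c_i^\dagger\langle\hat a_iv|Y\rangle$ in $\cH_L$. By (\ref{E:CS}) and (\ref{E:opbounds}),
\[
 \bra v\rho_{RU}(WY)\ket v\le\kappa^{-1}\sum_i\bra{\hat a_iv}\rho_{RU}(Y)\ket{\hat a_iv}\le\kappa^{-1}\bra v1_R\otimes\sigma\ket v .
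\]
We also claim that
\begin{equation}\label{E:norms}
 \|WY\|_\infty\le\kappa^{-1/2}\|Y\|_\infty,\qquad\|WY\|_1\le\kappa^{1/2}\|Y\|_1 .
\end{equation}
The first bound is (\ref{E:min}) with $\sigma=\|Y\|_\infty^2\,1_U$. For the second, take a product $Y=v\otimes v'$ of unit vectors in $RU$ and $L$. Then $\|WY\|_1\le\kappa^{-1/2}\sum_i\|\hat a_i^\dagger v\|\,\|\hat c_i^\dagger v'\|\le\kappa^{1/2}$ by (\ref{E:opbounds}). The general case follows from the Schmidt decomposition and the triangle inequality.

For the third step, let $\mathcal W=W_n\cdots W_1$ and $Z=\mathcal W\Psi_0$. The $W_j$ are contractions, so the errors in (\ref{E:climb}) add:
\begin{equation}\label{E:Z}
 \|\Psi_n-Z\|\le\Delta,\qquad \tfrac12\le1-\Delta\le\|Z\|\le1 .
\end{equation}
The operator $W_1$ annihilates everything outside the product of the two lowest subspaces. Hence $Z=\mathcal WY_0$, where $Y_0$ is the projection of $\Psi_0$ on that product. We have $\|Y_0\|_\infty\le1$ and $\|Y_0\|_1\le\sqrt d$. We also have $\rho_{RU}(Y_0)\le d\,1_R\otimes\rho_U(Y_0)$, as one sees by averaging over the $d^2$ generalized Pauli operators, one of which is the identity. Iterating (\ref{E:min}) and (\ref{E:norms}) gives
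\begin{equation}\label{E:Zbounds}
 \rho_{RU}(Z)\le\frac dK\,1_R\otimes\sigma,\qquad\|Z\|_\infty\le K^{-1/2},\qquad\|Z\|_1\le(Kd)^{1/2},
\end{equation}
where $\sigma$ is a density matrix.

To obtain (I), apply (\ref{E:hashing}) to $Z/\|Z\|$ with $\lambda=4d/K$. The same protocol applied to $\Psi_n$ has an additional error of at most $\Delta$, which gives the first inequality. For the second, keep the $k$ largest Schmidt coefficients of $Z$. The discarded part has squared norm at most $z_{k+1}\|Z\|_1\le\|Z\|_1^2/k\le Kd/k$. For $k\ge Kd/\gamma^2$ the truncated vector is within $\Delta+\gamma$ of $\Psi_n$, and it can be prepared by teleportation.

To obtain (II), recall that the von Neumann entropy lies between the R\'enyi entropies of orders $\infty$ and $1/2$. By (\ref{E:Zbounds}), the entropy of $L$ in $Z/\|Z\|$ lies between $\ln(K/4)$ and $\ln4Kd$. The same is true of $R$, since (\ref{E:opbounds}) is symmetric between the two sides. The marginal of $Z$ on $RL$ has rank at most $d^2$, because $\mathcal W$ does not act on $U$. Continuity of the entropy and (\ref{E:Z}) now give (\ref{E:II}).

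To obtain (III), write $s_0=s_{\Psi_0}$, fix $x>0$, and let $\lambda=s_0(x/K)$. Split $\Psi_0=Y'+Y''$ in its Schmidt basis, where $Y''$ has the Schmidt function $\min(s_0,\lambda)$. Then $\|Y''\|_\infty\le\lambda$ and $\|Y'\|_1=\int_0^{x/K}s_0-\lambda x/K$. By the Ky Fan inequality and (\ref{E:norms}),
\[
 \int_0^xs_Z\le\|\mathcal WY'\|_1+x\|\mathcal WY''\|_\infty\le K^{1/2}\int_0^{x/K}s_0=\int_0^xs_0^K .
\]
The decreasing function $s_Z$ is a positive combination of indicator functions of intervals $(0,x]$, so $\int s_Z(s_0^K-s_Z)\ge0$. It follows that
\[
 \|s_0^K-s_Z\|_{L^2}^2=1-\|Z\|^2-2\int s_Z(s_0^K-s_Z)\le1-(1-\Delta)^2\le2\Delta .
\]
Mirsky's inequality and (\ref{E:Z}) complete the proof.

\subsection{The area law}\label{S:area}

We return to the black hole. Choose masses $M_0<M_1<\dots<M_n=M$, spaced as in section \ref{S:spacetime}, and a window $I_j$ around each. The number of steps $n$ is of order $S_{BH}=A(M)/4G$. By (\ref{E:hawking}) and the first law,
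\begin{equation}\label{E:firstlaw}
 \ln K=\int_{M_0}^M\beta\,dM'+o(1/G)=\frac{A(M)-A(M_0)}{4G}+o(1/G).
\end{equation}

We assume only the following about the dual. It consists of two quantum systems, each with a Hamiltonian of discrete spectrum and an operator $O$. To each bulk state $\ket{I_j}$ corresponds a unit vector $\Psi_j\in\cH_R\otimes\cH_L\otimes\cH_U$, with both energies in $I_j$. For neighboring windows and $|t|\le t_0$, products of two or four of the operators $P_JO(t)P_I$ and their adjoints have matrix elements between these vectors that agree with the bulk to within $\delta$. Any error from truncating bulk perturbation theory is included in $\delta$. We restrict $\cH_R$ and $\cH_L$ to the windows that are used, so $d$ is the number of states in the lowest one.

The left side of (\ref{E:link1}) is a sum of two-point functions divided by $\bar\nu$, and it vanishes in the bulk by (\ref{E:mirrorbulk}). The squares of the norms in (\ref{E:link2}) also contain a four-point function divided by $\bar\nu^2$, and in the bulk they obey (\ref{E:variance}). The $\Psi_j$ therefore form a ladder, with
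\begin{equation}\label{E:errors}
 \epsilon_j+3\eta_j=O\Big(w+\frac1{\sqrt{wt_0}}+\sqrt{\frac{F_*}{t_0}}+\frac{\sqrt\delta}{w}\Big).
\end{equation}
Let $\gamma$ tend to zero no faster than a power of $G$, and take
\begin{equation}\label{E:choice}
 w=\gamma/S_{BH},\qquad t_0=w^{-2}(w^{-1}+F_*),\qquad\delta\le w^4 .
\end{equation}
Then $\Delta=O(\gamma)$. Such a choice is possible whenever $\delta=o(G^4)$, and the time $t_0$ is polynomial in $1/G$. Combining (I) with (\ref{E:DC}) and (\ref{E:firstlaw}), we find that, with an error $\gamma'=\Delta+\gamma$ that tends to zero,
\begin{equation}\label{E:main}
 \Big|E^{\gamma'}_{D,C}(\rho)-\frac{A(M)-A(M_0)}{4G}\Big|\le\ln d+o(1/G).
\end{equation}
If $\ln D=O(1/G)$, then (II) gives the same estimate for the entropy of either side, and bounds the entropy of the joint state by $2\ln d+o(1/G)$.

The result extends to the canonical HH state when the specific heat is positive. Divide the masses and charges within $S_{BH}^{2/3}$ of their mean values into windows. Their number $m$ is polynomial in $1/G$. The Boltzmann factor varies by a fraction $O(w)$ across each, so the normalized state $\ket\beta$ is within $o(1)$ of a superposition $\sum_k\sqrt{p_k}\ket{I^{(k)}}$. We assume that the duality respects this superposition, up to an error $o(1)$, and that each window has a ladder as above, with the same bounds $d$ and $\Delta$.

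Let $Z_k$ be the vector (\ref{E:Z}) for the $k$th ladder, and let $Z=\sum_k\sqrt{p_k}Z_k$. The terms have orthogonal supports on both sides. Hence $Z$ is within $\Delta+o(1)$ of the dual state, and
\[
 \rho_{RU}(Z)\le\frac d{\min_kK_k}\,1_R\otimes\sum_kp_k\sigma_k,\qquad\|Z\|_1\le\big(md\max_kK_k\big)^{1/2}.
\]
All the $K_k$ obey (\ref{E:firstlaw}), and $\ln m=o(1/G)$. The proof of (I) then gives (\ref{E:main}) for the dual of $\ket\beta$.

To summarize, suppose that the ladder reaches a black hole for which $A(M_0)/4G$ and $\ln d$ are small compared with $S_{BH}$. Then, to leading order,
\begin{equation}
 E_D=E_C=\frac{A}{4G}.
\end{equation}
The two sides share this much entanglement, and they can convert it into Bell pairs.

\subsection{Excited states}\label{S:excited}

So far the fields have been in the HH state. We now show that (III) also accounts for the type II entropy of excited states. In place of the assumptions of section \ref{S:spacetime}, we assume that the right exterior is described by a type II factor $\mathcal A$ with trace $\tau$, as in \cite{WittenCP,CPW,PW,Kolchmeyer}. Bulk states are elements $\xi\in L^2(\mathcal A,\tau)$. The right and left exteriors act by multiplying $\xi$ from the left and from the right, respectively, and the type II entropy is $S_\tau(\xi)=-\tau(\xi\xi^\dagger\ln\xi\xi^\dagger)$.

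We consider the dense set of unit vectors
\begin{equation}\label{E:simple}
 \xi=\sum_{k=1}^m\sqrt{p_k}\,\xi_k,\qquad\xi_k=u_k/\sqrt{K_k},\qquad S_\tau(\xi)=\sum_kp_k\ln(K_k/p_k).
\end{equation}
Here the $u_k$ are partial isometries with mutually orthogonal ranges and mutually orthogonal sources, and the numbers $K_k=\tau(u_ku_k^\dagger)$ are rational. We fix a reference projection $Q$ and normalize $\tau(Q)=1$. When finitely many states are compared, we can choose $Q$ small enough that all $K_k\ge1$.

The dual is now a linear map $V$ into $\cH_R\otimes\cH_L$. It assigns to each bulk operator that appears below an operator on the appropriate side, in a way that respects adjoints. We assume that matrix elements of products of at most four of them, between the vectors $V\xi_k$ and $VQ$, agree with the bulk to within $\delta$. This is a finite version of an asymptotically isometric code \cite{FL}. We normalize all vectors, which changes them by $O(\delta)$. We shall show that
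\begin{equation}\label{E:typeII}
 S(V\xi)-S(VQ)=S_\tau(\xi)+O\big(\delta^{1/4}\ln(D/\delta)\big),
\end{equation}
where $S$ is the entanglement entropy and the implied constant does not depend on the dual.

Write $K_k=l/l'$. As in \cite{AS}, we use the fact that projections of equal trace in a type II factor are equivalent. Split $u_ku_k^\dagger$ into $l$ projections and $Q$ into $l'$ projections, all of trace $1/l'$. For each pair choose a partial isometry from the first to the second, and divide it by $\sqrt{l'}$. The resulting $ll'$ operators $a_i$ satisfy
\[
 \sum_ia_i^\dagger a_i=u_ku_k^\dagger,\qquad\sum_ia_ia_i^\dagger=K_kQ .
\]
Let $c_i^\dagger$ be multiplication from the right by $a_iu_k$. Then $a_i\xi_k=K_k^{-1/2}c_i^\dagger Q$, while $\Gamma_L$ and $\Lambda_L$ multiply from the right by $u_k^\dagger u_k$ and by $Q$. Thus $\xi_k$ and $Q$ obey (\ref{E:link1}) and (\ref{E:link2}) exactly, with ratio $K_k$. Their images obey them with errors $O(\sqrt\delta)$. By (III), the Schmidt function of $V\xi_k$ is within $O(\delta^{1/4})$ of $s_{VQ}^{K_k}$.

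Next, $\xi_k$ is an eigenvector with eigenvalue $k$ of two Hermitian operators: $\sum_jj\,u_ju_j^\dagger$ in the right exterior, and $\sum_jj\,u_j^\dagger u_j$ in the left. Their duals have the same first two moments up to $O(\delta)$. By Chebyshev's inequality, $V\xi_k$ is within $O(\sqrt\delta)$ of its projection on their spectral subspaces for the interval $(k-\frac12,k+\frac12)$. Hence $V\xi$ is within $O(\sqrt\delta)$ of a sum of terms with orthogonal supports on both sides.

The Schmidt function of such a sum is the decreasing rearrangement of those of its terms, and rearrangement does not increase $L^2$ distances. So $s_{V\xi}$ is within $O(\delta^{1/4})$ of the rearrangement of the functions $\sqrt{p_k}\,s_{VQ}^{K_k}$. By (\ref{E:dilation}) and (\ref{E:simple}), this rearrangement has entropy $S(VQ)+S_\tau(\xi)$. Equation (\ref{E:typeII}) follows from (\ref{E:continuity}).

In other words, the entanglement spectrum of the dual is the type II spectrum multiplied by one reference spectrum. This holds in the limit $\delta\to0$, however slowly it is approached. The entropy differences also converge if $\delta^{1/4}\ln D\to0$.

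\subsection{Accuracy of the duality}\label{S:accuracy}

It is natural to ask whether our conditions can be relaxed. We first note that the condition on the rates cannot be dropped. Give each side two states $\ket{j,0}$ and $\ket{j,1}$ at each level, representing a mode that is empty or filled, and let
\[
 \Psi_j=\frac{\sqrt\kappa\,\ket{j,0}\ket{j,0}+\ket{j,1}\ket{j,1}}{\sqrt{1+\kappa}},\qquad a,c=\sqrt{1+\kappa}\,\ket{j-1,0}\bra{j,1}.
\]
Then (\ref{E:link1}) holds with $\epsilon=0$, and the mean rates obey (\ref{E:means}). Yet the entanglement never exceeds $\ln2$. The thermofield property of a mode shows only that this mode is entangled.

We next show that the linear accumulation of errors is real. Consider ladders of pure states with $\kappa_j=2$ and $\epsilon_j+3\eta_j\le\theta\le1/12$.

\medskip\noindent\textbf{(IV)} \emph{As $n\to\infty$, these conditions force $S(\Psi_n)\ge(1-o(1))\,n\ln2$ if and only if $n\theta\to0$. In general, the least entanglement that they allow is of order $\min(n,1/\theta)$.}

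\medskip
For the lower bounds, let $\Pi$ project on the Schmidt vectors of $\Psi_n$ with probability above $4/K$, and let $p$ be their total probability. The rank of $\Pi$ is at most $pK/4$, so $\|\Pi Z\|^2\le p/4$ by (\ref{E:Zbounds}). Then (\ref{E:Z}) gives $\sqrt p\le\Delta+\sqrt p/2$, and therefore
\begin{equation}\label{E:lower}
 S(\Psi_n)\ge(1-4\Delta^2)\ln(K/4).
\end{equation}
This proves that $n\theta\to0$ is sufficient. Applied to the top $m=\min(n,\lfloor1/4\theta\rfloor)$ links only, it gives $S(\Psi_n)\ge\frac34(m-2)\ln2$.

For the upper bounds we borrow the idea of entanglement embezzlement \cite{vDH,LTW}, which has also been used to construct dimension witnesses \cite{Coladangelo}. On each side, let level $j$ consist of blocks $(j,k)$ with $0\le k\le j$, where the block $(j,k)$ holds $k$ qubits. Thus $d=1$. For $i=0,1$, let $a_i$ and $c_i$ map $(j,k)$ to $(j-1,k-1)$ by applying $\bra i$ to the last qubit, and let them annihilate $(j,0)$. The absorption rates are then the projectors on level $j-1$. The emission rates are the projectors on the blocks $(j,k)$ with $k\ge1$.

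Let $\chi_{j,k}$ be the state of $k$ Bell pairs shared between the two blocks $(j,k)$. It obeys $a_i\chi_{j,k}=2^{-1/2}c_i^\dagger\chi_{j-1,k-1}$. For $\Psi_j=\sum_k\phi_{j,k}\chi_{j,k}$, with real coefficients and $\phi_{j,0}=0$ when $j\ge1$, we find
\begin{equation}
 \eta_j=0,\qquad\epsilon_j^2=\sum_{k\ge1}(\phi_{j,k}-\phi_{j-1,k-1})^2 .
\end{equation}
The choice $\Psi_j=\chi_{j,j}$ is an exact ladder with entanglement $j\ln2$.

Now follow this choice up to $j=m$, and continue with
\begin{equation}\label{E:relay}
 \Psi_{m+l}=\cos(l\theta')\,\chi_{m+l,m+l}+\sin(l\theta')\,\chi_{m+l,l},\qquad0\le l\le m .
\end{equation}
Each link has $\epsilon_j\le\theta'$. For $n=2m$ and $\theta'=\min(\theta,\pi/n)$, the entropy of $\Psi_n$ is at most $[1-\frac12\sin^2(n\theta'/2)]\,n\ln2+\ln2$. One more exact link covers odd $n$. This proves that $n\theta\to0$ is necessary.

If instead $m=\lceil\pi/2\theta\rceil$ and $\theta'=\pi/2m$, the sequence (\ref{E:relay}) ends with exactly $m$ Bell pairs, as it began. It can be repeated indefinitely, and the Schmidt rank never exceeds $4^m$. This completes the proof of (IV).

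For a black hole the windows can be spaced so that $\kappa_j=2$, and $n$ is of order $1/G$. An error $o(G)$ per link is therefore exactly what is needed. If the relations are known only in the limit $G\to0$, with no rate of convergence, they show that the entanglement diverges but do not determine its size.

\section{AdS black holes -- two examples}\label{S:AdS}

Our assumptions about the bulk can be checked explicitly in Jackiw-Teitelboim gravity, coupled to a free field of dimension $h$, with the topology of a disk. The relations (\ref{E:TFD}) hold exactly \cite{PW,Kolchmeyer}. The correlators are known \cite{MTV,JKMS2} and have the form (\ref{E:two}) and (\ref{E:four}), with
\[
 \nu(E,E')\propto\sinh\big(2\pi\sqrt{2E'}\big)\prod_{\pm,\pm}\Gamma\big(h\pm i\sqrt{2E}\pm i\sqrt{2E'}\big).
\]
The function $F$ comes from the crossed contraction. It is given by a $6j$ symbol, which is continuous at positive energies. Since $\nu$ is smooth and positive, any two energies $0<E_0<E$ can be joined by a single link. Its error (\ref{E:errors}) vanishes when $w\to0$, $wt_0\to\infty$ and $\delta/w^2\to0$. In that limit every pure dual obeys (III), with $\Delta\to0$ and
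\begin{equation}
 K\to\frac{\sinh\big(2\pi\sqrt{2E}\big)}{\sinh\big(2\pi\sqrt{2E_0}\big)} .
\end{equation}
Without matter, the entanglement depends on how one chooses to factorize the Hilbert space \cite{HJ,JK}. One matter field removes this freedom, apart from the reference spectrum.

We turn to the five dimensional black hole considered in \cite{BEY}, with AdS radius $\ell$ and
\[
 f(r)=\frac{r^2}{\ell^2}-\frac{r_s^4}{\ell^2r^2},\qquad q(r)=\frac{r^2}{\ell^2},\qquad T=\frac{r_s}{\pi\ell^2}.
\]
We put the boundary theory on a torus of volume $V_3$ with antiperiodic fermions, and take $O$ to be the zero momentum mode of the operator dual to the dilaton. With $G=\pi\ell^3/2N^2$, the mass is $M=\frac38\pi^2N^2V_3T^4$. We let the ladder end at a temperature $T_0$ that is a large, fixed multiple of the inverse size of the torus. Then
\[
 \ln K=\int\frac{dM}{T}+o(N^2)=\frac{\pi^2}2N^2V_3\,(T^3-T_0^3)+o(N^2).
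\]
About the spectrum of the dual we assume only that $\ln d\le CN^2V_3T_0^3$, where $C$ is any constant independent of $N$. Equation (\ref{E:main}) gives
\begin{equation}\label{E:ads5}
 \limsup_{N\to\infty}\Big|\frac{E_{D,C}}{N^2V_3T^3}-\frac{\pi^2}2\Big|\le\Big(C+\frac{\pi^2}2\Big)\Big(\frac{T_0}T\Big)^3 .
\end{equation}

For large black holes the right side vanishes, and the entanglement is $\frac{\pi^2}2N^2V_3T^3=A/4G$. In \cite{BEY} the comparison with the area was made with a bulk cutoff, which left a numerical factor undetermined, and with the weakly coupled count \cite{GKP}, which differs by a factor $4/3$. Neither enters here. A bound with an arbitrary constant at low temperature gives the exact coefficient at high temperature.

\section{Discussion}\label{S:discussion}

We have found that a dual has no freedom in how much entanglement it assigns to an eternal black hole, beyond what is already present in the lightest member of the family. If it reproduces emission and absorption accurately enough, its two sides share $A/4G$ of entanglement. The joint state is then nearly pure on this scale. In particular, classical correlations such as those of the thermo-mixed double cannot replace the entanglement.

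The statements (I)--(IV) and (\ref{E:typeII}) are exact consequences of their hypotheses. The application to black holes rests on (\ref{E:TFD}), (\ref{E:two}) and (\ref{E:four}). In two dimensions these are known formulas. In higher dimensions they are standard expectations about perturbation theory around a stable black hole, which we have assumed and not derived. The number $A/4G$ itself enters as it did for Hawking, through the temperature and the first law. What we have derived is that this number must be entanglement.

We have not shown that the dual state is the TFD. Our hypotheses allow an entangled spectator system, which is the reason for the term $\ln d$, and they allow the dual to contain states that the black hole never uses. We have also not tried to optimize the powers of $G$ in (\ref{E:choice}). It is the threshold for the errors of the links that is sharp.

The argument of section \ref{S:ladder} does not refer to a Killing horizon. It needs only a family of states, and operators on the two sides of a cut that move between them. It would be interesting to find such operators for states of fixed area on a general extremal surface, since they could give a derivation of the Ryu-Takayanagi formula from Lorentzian correlation functions.

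\end{document}
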